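\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\yj}{\langle y\rangle}
\newcommand{\Ls}{\mathscr{L}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Dc}{\mathcal{D}}

\title[Type I-Log blowup by the maximum principle]
{Type I-Log blowup for the Keller--Segel system in dimensions $3$ and $4$
by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguyen, Nouaili and Zaag proved that the parabolic-elliptic Keller--Segel
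system in $\R^d$, $d=3,4$, has a radial type I blowup solution with final
profile
\[
u(r,T)\sim c\,|\log r|^{\frac{d-2}{d}}\,r^{-2}\quad\text{as } r\to0 .
\]
We give a short proof of their full theorem. The remainder is controlled by one
pointwise inequality, which is propagated by Mehler's formula on a fixed ball
and by the maximum principle outside it. No energy estimate and no estimate on
derivatives of the remainder is needed. Our initial data are nonnegative,
smooth and compactly supported.
\end{abstract}

\maketitle

\section{Introduction}

The system
\begin{equation}\label{KS}
\pa_t u=\Delta u-\nabla\cdot(u\nabla\Kc_u),\qquad -\Delta\Kc_u=u,\qquad x\in\R^d,
\end{equation}
describes cells attracted by a chemical that they emit \cite{KS}, and also a
cloud of self-gravitating particles. This paper concerns its radial blowup
solutions. We identify a radial function $h$ with a function of the radius, and
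set
\[
\bar h(r)=\frac1{r^d}\int_0^r h(\zeta)\zeta^{d-1}d\zeta
=\int_0^1h(\tau r)\tau^{d-1}d\tau .
\]
For radial solutions $\nabla\Kc_u=-x\bar u$, so that \eqref{KS} becomes
\begin{equation}\label{equ}
\pa_tu=\Delta u+\bar u\,r\pa_ru+u^2 .
\end{equation}
Blowup at time $T$ is of type I if $(T-t)\|u(t)\|_{L^\infty}$ stays bounded,
and of type II otherwise.

\subsection{Earlier work}

\subsubsection*{The nonlinear heat equation}
Without its drift, \eqref{equ} is the equation $\pa_tu=\Delta u+u^2$.
Filippas--Kohn \cite{FK} and Herrero--Vel\'azquez \cite{HV93} showed that a
neutral eigenfunction produces a logarithmic correction to its blowup scale.
Bricmont--Kupiainen \cite{BK} and Merle--Zaag \cite{MZ} constructed solutions
with this behavior by trapping them in a shrinking set, the unstable modes
being handled topologically. Bressan \cite{Br} had treated the exponential
nonlinearity with comparison arguments. Later constructions use modulation and
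energy estimates; see Merle--Rapha\"el--Szeftel \cite{MRS} and
Hou--Nguyen--Wang \cite{HNW}.

\subsubsection*{The Keller--Segel system}
For $d\ge3$, Brenner \textit{et al.}\ \cite{BCKSV} described several blowup
scenarios and raised the possibility of a logarithmic correction. Stable
self-similar blowup is studied in \cite{GS,CZ}, collapsing rings of type II in
\cite{CGMN}, and type I solutions with negligible diffusion in \cite{LWZ}. For
radially decreasing solutions of finite mass and $3\le d\le9$, the final
profile is asymptotic to a multiple of $r^{-2}$, by Chabi--Souplet \cite{CS};
see also \cite{SW}. Nguyen, Nouaili and Zaag \cite{NNZ} showed that for $d=3,4$
a logarithmic correction does occur, for solutions that are not monotone. We
know of no other proof of their theorem.

\subsection{Main result}

Throughout the paper,
\[
d\in\{3,4\},\qquad \ell=\frac d{d-2},\qquad
\alpha=\frac1{2\ell}=\frac12-\frac1d,\qquad z=\frac{y^2}{\ell}.
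\]
We define a polynomial $\phi=\phi_{2\ell}(y)$ and a constant $B=B_\ell$ by
\begin{equation}\label{phiB}
\begin{aligned}
&\phi=z^3-42z^2+420z-840, && B=39360 &&\text{if } (d,\ell)=(3,3),\\
&\phi=z^2-24z+96, && B=576 &&\text{if } (d,\ell)=(4,2).
\end{aligned}
\end{equation}
Then $\Delta\phi-\alpha y\pa_y\phi+\phi=0$, and $\phi$ is normalized as in
\cite{NNZ}. Let $Q(\xi)\in(0,1/d]$ and $F(\xi)$ be given for $\xi\ge0$ by
\begin{equation}\label{QF}
\frac{1-dQ}{Q^\ell}=c_\ell\,\xi^{2\ell},\qquad
c_\ell=\frac{d^{\ell+1}}{B(d+2\ell)\ell^\ell},\qquad F=dQ+\xi Q'.
\end{equation}
The following is \cite[Theorem 1.1]{NNZ}, with more precise information on the
initial data.

\begin{theorem}[Type I-Log blowup]\label{thm}
Let $d=3$ or $4$. For some nonnegative radial $u_0\in C_c^\infty(\R^d)$, the
solution of \eqref{KS} blows up at a finite time $T$, the origin is its only
blowup point, and the following hold.
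\begin{itemize}
\item[(i)] \textup{(Inner expansion)} As $t\to T$, uniformly for bounded $y$,
\[
(T-t)\,u\big(y\sqrt{T-t},t\big)
=1-\frac{\phi_{2\ell}(y)}{B_\ell\,|\log(T-t)|}
+o\Big(\frac1{|\log(T-t)|}\Big).
\]
\item[(ii)] \textup{(Intermediate profile)} As $t\to T$,
\[
\sup_{y\ge0}\Big|(T-t)\,u\big(y\sqrt{T-t},t\big)
-F\Big(\frac{y}{|\log(T-t)|^{1/(2\ell)}}\Big)\Big|\to0 .
\]
\item[(iii)] \textup{(Final profile)} As $t\to T$, $u(\cdot,t)$ converges
locally uniformly in $r>0$ to a continuous function $u^*$, and
\[
u^*(r)\sim(d-2)\Big(\frac2{c_\ell}\Big)^{1/\ell}\,
\frac{|\log r|^{1/\ell}}{r^2}\quad\text{as } r\to0 .
\]
\end{itemize}
\end{theorem}

\begin{remark}[Comparison with the original proof]
The bootstrap in \cite{NNZ} is run on the partial mass. It involves $2\ell$
modes and seven norms: one Gaussian $L^2$ norm, three polynomially weighted
$L^2$ norms and three $L^\infty$ norms, with up to two derivatives. It also
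requires a cancellation in the error term, checked by symbolic computation.
Here we work with the density itself and follow $\ell+1$ modes and one weighted
supremum norm. No such cancellation has to be checked, and $B$ is computed by
hand. Part (iii), for which \cite{NNZ} gives a sketch, is proved in full. On
the other hand, our error bounds in (i) and (ii) are weaker than those implicit
in the bootstrap of \cite{NNZ}; we have not tried to optimize exponents.
\end{remark}

\begin{remark}[Borrowed ideas]
The profile and the constants come from \cite{NNZ}, as does the observation
that weights growing faster than $y^{2\ell}$ give damping for large $y$. The
shrinking set, the topological argument and the use of Mehler's formula with
polynomial weights go back to \cite{BK,MZ}. Letting the profile depend on a
modulation parameter is standard; see \cite{MRS,HNW}. Spectral estimates were
combined with comparison arguments in \cite{HV94}, for example. Our
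contribution is the choice of approximate solution and barriers that makes
comparison work for the nonlocal equation \eqref{equ}. No result of \cite{NNZ}
is used.
\end{remark}

\subsection{Strategy of the proof}\

\smallskip\noindent
-- \textit{Similarity variables.} We set
\[
u(r,t)=\frac{w(y,s)}{T-t},\qquad y=\frac r{\sqrt{T-t}},\qquad s=-\log(T-t),
\qquad \xi=\frac{y}{s^{1/(2\ell)}},
\]
and look for a global solution of
\begin{equation}\label{eqw}
\pa_sw=\Delta w-\big(\tfrac12-\bar w\big)y\pa_yw-w+w^2 .
\end{equation}

\smallskip\noindent
-- \textit{Approximate solution.} Write $F(\xi)=f(\xi^{2\ell}/(B\ell^\ell))$.
We compare $w$ with $W=f(b(s)\phi(y))$, where $b(s)$ is the component of $1-w$
along $\phi$. This one expression contains both (i) and (ii). The inequality to
be propagated is $|w-W|\le s^{-7/4}(1+y^{4\ell-2})$.

\smallskip\noindent
-- \textit{Inner region.} The inequality shows that the nonlinear term is of
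order $s^{-2}$, up to a polynomial weight. On a fixed ball $y\le R$, Duhamel's
formula then improves it, provided the $\ell$ unstable modes stay small.

\smallskip\noindent
-- \textit{Intermediate region.} For $y\ge R$ we consider a point where $|w-W|$
touches the barrier. There the reaction term is at most $W$ times the barrier,
and the nonlocal term is at most $1-W$ times the barrier. Their sum is beaten
by the outgoing drift, so there is no such point.

\smallskip\noindent
-- \textit{Outer region.} Once the solution is constructed, two barriers in the
variables $(r,t)$ describe it for large $\xi$. They give the uniformity in
(ii), single point blowup and (iii) at the same time.

\smallskip
Section~\ref{S2} collects the facts about $\phi$, $B$ and $f$.
Section~\ref{S3} sets up the bootstrap and gives the topological argument.
Section~\ref{S4} contains the estimates and ends with the proof of
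Theorem~\ref{thm}.

We write $\yj=\sqrt{1+y^2}$. The constants in $C$, $O(\cdot)$ and $\lesssim$
depend only on $d$. The initial time $s_0=-\log T$ is chosen last, and is
always assumed large in terms of $d$.

\section{The blowup profile}\label{S2}

\subsection{The spectrum and the constant $B$}
Let $\Lambda h=dh+y\pa_yh$. This is the divergence of $h$ times the position
vector, and $h\mapsto\bar h$ is its inverse. By \eqref{eqw}, the function
$q=1-w$ satisfies
\begin{equation}\label{eqq}
\pa_sq=\Ls q-\Lambda(\bar qq),\qquad \Ls=\Delta-\alpha y\pa_y+1 .
\end{equation}
Let $\rho$ be the probability density on $\R^d$ proportional to
$e^{-\alpha|y|^2/2}$. The Ornstein--Uhlenbeck operator $\Ls$ is self-adjoint in
$L^2_\rho$, and
\begin{equation}\label{Lz}
\ell\,\Ls z^n=(\ell-n)z^n+2n(2n+d-2)z^{n-1}.
\end{equation}
Its radial eigenfunctions are the Laguerre polynomials $\phi_{2j}$, $j\ge0$,
which we take monic of degree $j$ in $z$. They have eigenvalues $1-j/\ell$ and
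form an orthogonal basis of the radial functions in $L^2_\rho$. By \eqref{Lz},
$\phi_{2\ell}$ is the polynomial $\phi$ of \eqref{phiB}. We put
\[
\pi_jh=\frac{\langle h,\phi_{2j}\rangle_\rho}{\|\phi_{2j}\|_\rho^2},\qquad
\Pi h=h-\sum_{j\le\ell}(\pi_jh)\,\phi_{2j},\qquad
\|h\|_*=\sup_{y\ge0}\frac{|h(y)|}{\yj^{8\ell}} .
\]
Below, $h$ is always smooth and radial, with a gradient of polynomial growth.
An integration by parts gives
\begin{equation}\label{proj}
|\pi_jh|+|\pi_j\Lambda h|\lesssim\|h\|_*\qquad(0\le j\le\ell).
\end{equation}

\begin{lemma}[The constant $B$]\label{LB}
We have $\pi_\ell\Lambda(\bar\phi\phi)=B$.
\end{lemma}

\begin{proof}
Let $k_n=\pi_\ell z^n$, so that $k_n=0$ for $n<\ell$ and $k_\ell=1$. Since
$\pi_\ell\Ls=0$, \eqref{Lz} gives $(n-\ell)k_n=2n(2n+d-2)k_{n-1}$. Note that
$\Lambda z^n=(d+2n)z^n$. In what follows, dots stand for terms of degree less
than $\ell$ in $z$.

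If $d=4$, then $(k_3,k_4)=(48,1920)$, $\bar\phi=\frac18z^2-4z+24$ and
\[
\Lambda(\bar\phi\phi)=\Lambda\big(\tfrac18z^4-7z^3+132z^2+\cdots\big)
=\tfrac32z^4-70z^3+1056z^2+\cdots .
\]
The projection is $2880-3360+1056=576$.

If $d=3$, then $(k_4,k_5,k_6)=(72,3960,205920)$,
$\bar\phi=\frac19z^3-6z^2+84z-280$ and
\begin{align*}
\Lambda(\bar\phi\phi)
&=\Lambda\big(\tfrac19z^6-\tfrac{32}3z^5+\tfrac{1148}3z^4
-\tfrac{19264}3z^3+\cdots\big)\\
&=\tfrac53z^6-\tfrac{416}3z^5+\tfrac{12628}3z^4-57792z^3+\cdots .
\end{align*}
The projection is $343200-549120+303072-57792=39360$.
\end{proof}

\subsection{A parametrization of the profile}
The map $p\mapsto\theta=\ell p(1+p)^{\ell-1}$ has derivative
$\ell(1+p)^{\ell-2}(1+\ell p)$. It is therefore a diffeomorphism from
$(-1/\ell,\infty)$ onto an interval, which contains $[-1/4,\infty)$. For
$\theta\ge-1/4$ we define
\[
f(\theta)=\frac1{1+\ell p},\qquad g(\theta)=\frac1{d(1+p)} .
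\]

\begin{lemma}[Properties of the profile]\label{Lf}
The functions $f',f'',g'$ are bounded, $f(\theta)=1-\theta+O(\theta^2)$,
$g(0)=1/d$, and
\begin{gather}
f=dg+2\ell\theta g',\qquad \big(\tfrac12-g\big)2\ell\theta f'=f^2-f,
\label{ode}\\
0\le-\theta f'\le1-f\quad\text{for }\theta\ge0. \label{key}
\end{gather}
If $\theta=\xi^{2\ell}/(B\ell^\ell)$, then $Q(\xi)=g(\theta)$ and
$F(\xi)=f(\theta)$. Finally,
\begin{equation}\label{tail}
F(\xi)=\kappa\,\xi^{-2}\big(1+O(\xi^{-2})\big)\quad\text{for }\xi\ge1,
\qquad \kappa=(d-2)c_\ell^{-1/\ell}.
\end{equation}
\end{lemma}

\begin{proof}
The functions $f',f'',g'$ are rational in $p$, have no pole in $p>-1/\ell$ and
vanish at infinity. Also $f(0)=1$ and $f'(0)=-1$. Using $2\ell/d=\ell-1$, we
find
\[
\theta\frac{dp}{d\theta}=\frac{p(1+p)}{1+\ell p},\qquad
2\ell\big(\tfrac12-g\big)=\frac{1+\ell p}{1+p},\qquad
-\theta f'=f(1-f)\,\frac{1+p}{1+\ell p}.
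\]
These give \eqref{ode} and \eqref{key}. Next, $(1-dg)/g^\ell=d^\ell\theta/\ell$,
while $c_\ell=d^\ell/(B\ell^{\ell+1})$ because $d+2\ell=d\ell$. This identifies
$Q$, and then $F$ by \eqref{ode}. For $\xi\ge1$ we have
$p=(\theta/\ell)^{1/\ell}+O(1)=c_\ell^{1/\ell}\xi^2/d+O(1)$, which gives
\eqref{tail}.
\end{proof}

\section{Linearization and the bootstrap regime}\label{S3}

We use the classical local theory in $X=L^1\cap C_0(\R^d)$. It follows from the
bound $\|\nabla\Kc_u\|_{L^\infty}\lesssim\|u\|_X$ and the contraction principle
applied to
\[
u(t)=e^{t\Delta}u_0-\int_0^t\nabla\cdot e^{(t-t')\Delta}(u\nabla\Kc_u)(t')\,dt' .
\]
For radial $0\le u_0\in C_c^\infty$, the maximal solution is continuous in time
with values in $X$ and depends continuously on $u_0\in X$. It is radial,
nonnegative and smooth, with derivatives bounded on compact time intervals. Its
mass is constant, so it can be continued as long as it stays bounded. See
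\cite{SW,CS} for the corresponding theory in $L^\infty$.

\subsection{Linearization}
Given a solution $w=1-q$, we set
\[
a=(\pi_0q,\dots,\pi_{\ell-1}q),\qquad b=\pi_\ell q,\qquad
W=f(b\phi),\qquad \vep=w-W .
\]
We shall always have $0<b\lesssim1/s$, so that $b\phi\ge-1/4$ and $W$ is well
defined. From \eqref{eqw},
\begin{equation}\label{eqe}
\pa_s\vep=\Delta\vep-\big(\tfrac12-\bar w\big)y\pa_y\vep+(w+W-1)\vep
+\bar\vep\,y\pa_yW+E,
\end{equation}
where
\[
E=\Delta W-\big(\tfrac12-\bar W\big)y\pa_yW-W+W^2-\pa_sW .
\]

\subsection{The bootstrap regime}
Let $m(y)=1+y^{4\ell-2}$. As $y\to\infty$,
\[
\frac{\Ls m}{m}\to\frac1\ell-1\le-\frac12,\qquad
\frac{y\phi'}{\phi}\cdot\frac{\bar m}{m}\to\frac{2\ell}{d+4\ell-2}<1 .
\]
We can thus fix $R=R(d)$ such that
\begin{equation}\label{R}
\phi>0,\qquad \Ls m\le-\tfrac14m,\qquad y|\phi'|\,\bar m\le\phi\,m
\qquad\text{for } y\ge R .
\end{equation}

\begin{definition}[Shrinking set]\label{DS}
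We say that $w(s)\in\Sc(s)$ if
\[
\tfrac12\le Bs\,b(s)\le2\qquad\text{and}\qquad
\sup_{y\ge0}\frac{|\vep(y,s)|}{m(y)}\le s^{-7/4}.
\]
\end{definition}

The supremum depends continuously on $s$. It is attained, since $\vep(\cdot,s)$
is bounded.

\subsection{Existence of a trapped solution}
Fix a radial $\chi\in C_c^\infty(\R^d,[0,1])$ with $\chi=1$ for $r\le1$. Let
$T=e^{-s_0}$. For $\nu\in\R^\ell$ with $|\nu|\le1$, we take the initial data
\begin{equation}\label{data}
u_0(r)=\frac{\chi(r)}T\,f\Big(P_\nu\Big(\frac r{\sqrt T}\Big)\Big),\qquad
P_\nu=\frac{\phi}{Bs_0}+2s_0^{-15/8}\sum_{j<\ell}\nu_j\phi_{2j}.
\end{equation}
For large $s_0$ we have $P_\nu\ge-1/4$ everywhere and $P_\nu\ge0$ for $y\ge R$.
Hence $0\le u_0\in C_c^\infty$, and $w(y,s_0)\le1$ for $y\ge R$. The cut-off
acts only where $Ty^2\ge1$, so $|w(s_0)-f(P_\nu)|\le Ty^2$. By Lemma~\ref{Lf}
and \eqref{proj},
\begin{equation}\label{init}
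\|q(s_0)-P_\nu\|_*\lesssim s_0^{-2},\qquad
a(s_0)=2s_0^{-15/8}\nu+O(s_0^{-2}),\qquad
b(s_0)=\frac1{Bs_0}+O(s_0^{-2}).
\end{equation}
Moreover
$|\vep(s_0)|\lesssim Ty^2+|P_\nu-b(s_0)\phi|\lesssim s_0^{-15/8}m$. Thus all
inequalities of Definition~\ref{DS} are strict at $s_0$.

\begin{proposition}[A trapped solution]\label{P1}
For every large $s_0$ there is $\nu$ such that the solution $w$ with data
\eqref{data} exists and belongs to $\Sc(s)$ for all $s\ge s_0$.
\end{proposition}

Let $s_*(\nu)\in[s_0,\infty]$ be the supremum of the times $s_1\ge s_0$ such
that $w$ exists and $|a(s)|<s^{-15/8}$ on $[s_0,s_1)$. We deduce
Proposition~\ref{P1} from the next statement, which is proved in
Section~\ref{S4}.

\begin{proposition}[Only the unstable modes can escape]\label{P2}
Let $s_0$ be large and $|\nu|\le1$. Then $w(s)$ exists and belongs to $\Sc(s)$
for all finite $s\in[s_0,s_*]$. If $s_*<\infty$, then
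\[
|a(s_*)|\ge s_*^{-15/8}\qquad\text{and}\qquad\frac{d|a|}{ds}(s_*)>0 .
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{P1}]
Suppose that $s_*(\nu)<\infty$ for all $|\nu|\le1$. We have $|a(s)|<s^{-15/8}$
before $s_*$ and, by Proposition~\ref{P2}, $|a(s)|>s^{-15/8}$ just after $s_*$.
Continuous dependence on the data then shows that $s_*$ is continuous in $\nu$.
So $\Theta(\nu)=-a(s_*)/|a(s_*)|$ is a continuous map from the closed unit ball
to the unit sphere. By Brouwer's theorem it has a fixed point $\nu$, and
$|\nu|=1$. But then \eqref{init} gives $s_*=s_0$ and $\Theta(\nu)\cdot\nu<0$, a
contradiction. Hence $s_*(\nu)=\infty$ for some $\nu$, and
Proposition~\ref{P2} concludes the proof.
\end{proof}

\section{Control of the solution}\label{S4}

In Lemmas~\ref{L1}--\ref{L5}, $w$ has the data \eqref{data}, we assume that
$w(s)\in\Sc(s)$ for all $s\in[s_0,s_1]$, and the conclusions hold on that
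interval.

\subsection{Consequences of the bootstrap assumption}

\begin{lemma}[Size and sign]\label{L1}
We have
\begin{equation}\label{qb}
|q-b\phi|\lesssim s^{-7/4}\yj^{4\ell},\qquad
\|\bar qq-b^2\bar\phi\phi\|_*\lesssim s^{-11/4},\qquad
\|\bar qq\|_*\lesssim s^{-2}.
\end{equation}
Moreover $w\le1$ for $y\ge R$, and $0\le w\le1+C/s$ for all $y$.
\end{lemma}

\begin{proof}
The first bound follows from $q-b\phi=-\vep+O(b^2\phi^2)$. Averaging gives the
same bound for $\bar q-b\bar\phi$, and the other two follow. In particular
$|q|\lesssim1/s$ for $y\le R$, and $q(R,s)>0$ since $\phi(R)>0$. By \eqref{eqw},
\[
\pa_sq=\Delta q-\big(\tfrac12-\bar w\big)y\pa_yq+wq .
\]
On $[s_0,s_1]$ the coefficient $w$ is bounded, and $q\to1$ uniformly as
$y\to\infty$. Since $q(s_0)\ge0$ for $y\ge R$, the maximum principle gives
$q\ge0$ for $y\ge R$.
\end{proof}

\subsection{The finite dimensional part}

\begin{lemma}[Equations for the modes]\label{L2}
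For $0\le j<\ell$,
\[
\Big|a_j'-\Big(1-\frac j\ell\Big)a_j\Big|\lesssim s^{-2},\qquad
|b'|\lesssim s^{-2},\qquad \Big|b-\frac1{Bs}\Big|\lesssim s^{-7/4}.
\]
\end{lemma}

\begin{proof}
Project \eqref{eqq} and use \eqref{proj} and \eqref{qb}. This gives the first
two bounds and, by Lemma~\ref{LB}, $b'=-Bb^2+O(s^{-11/4})$. Hence
$(1/b)'=B+O(s^{-3/4})$. Since $1/b(s_0)=Bs_0+O(1)$, we obtain
$1/b=Bs+O(s^{1/4})$.
\end{proof}

\subsection{The error term}

\begin{lemma}[Size of the error]\label{L3}
We have $|E|\lesssim s^{-2}m$.
\end{lemma}

\begin{proof}
Let $\theta=b\phi$. Since $\Ls\phi=0$, we have
$\Delta\theta=(\frac12-\frac1d)(y\pa_y\theta-2\ell\theta)$. Together with the
second identity in \eqref{ode}, this gives
\[
E=f''(\theta)(\pa_y\theta)^2+f'(\theta)\Big[
\big(g(\theta)-\tfrac1d\big)(y\pa_y\theta-2\ell\theta)
+\big(\bar W-g(\theta)\big)y\pa_y\theta-b'\phi\Big].
\]
As $\phi-z^\ell$ has degree $2\ell-2$ in $y$,
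\[
|\theta|+\yj|\pa_y\theta|\lesssim s^{-1}\yj^{2\ell},\qquad
|y\pa_y\theta-2\ell\theta|+|\theta-bz^\ell|\lesssim s^{-1}\yj^{2\ell-2}.
\]
The first identity in \eqref{ode} says that $\overline{f(bz^\ell)}=g(bz^\ell)$.
Since $f$ and $g$ are Lipschitz, it follows that
$|\bar W-g(\theta)|\lesssim s^{-1}\yj^{2\ell-2}$. Also
$|g(\theta)-1/d|\lesssim|\theta|$, and $|b'\phi|\lesssim s^{-2}\yj^{2\ell}$ by
Lemma~\ref{L2}. So each term of $E$ is $O(s^{-2}\yj^{4\ell-2})$.
\end{proof}

\subsection{The inner region}

\begin{lemma}[Estimate on a fixed ball]\label{L4}
For $y\le R$ we have $|\vep|\lesssim|a|+s^{-2}$.
\end{lemma}

\begin{proof}
We first show that for $\|h\|_*\le1$, $\tau>0$ and $y\le R$,
\begin{equation}\label{semi}
|e^{\tau\Ls}\Pi h|\lesssim e^{-\tau/\ell},\qquad
|e^{\tau\Ls}\Pi\Lambda h|\lesssim(1+\tau^{-1/2})e^{-\tau/\ell}.
\end{equation}
Mehler's formula reads, for $y\in\R^d$,
\[
e^{\tau\Ls}h(y)=e^\tau\int_{\R^d}h(e^{-\alpha\tau}y+\sigma x)\rho(x)\,dx,
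\qquad\sigma=\sqrt{1-e^{-2\alpha\tau}} .
\]
For $\tau\le2$ it gives $|e^{\tau\Ls}h|\lesssim\yj^{8\ell}$. As $\Lambda h$ is a
divergence, one integration by parts in $x$ also gives
$|e^{\tau\Ls}\Lambda h|\lesssim\tau^{-1/2}\yj^{8\ell+1}$. With \eqref{proj},
this proves \eqref{semi} for $\tau\le2$.

For $\tau\ge2$, write $e^{\tau\Ls}\Pi=e^{\Ls}\,(e^{(\tau-2)\Ls}\Pi)\,e^{\Ls}$.
We have just seen that $e^{\Ls}h$ and $e^{\Ls}\Lambda h$ are bounded in
$L^2_\rho$. The middle factor has norm $e^{-(\tau-2)/\ell}$ on radial functions
in $L^2_\rho$. Finally, $e^{\Ls}$ is bounded from $L^2_\rho$ to
$L^\infty(|y|\le R)$. Indeed, for $|y|\le R$ its kernel
$C\exp(-\alpha|x-e^{-\alpha}y|^2/(2\sigma^2))$ is $O(\rho(x))$, because
$\sigma<1$. This proves \eqref{semi}.

Since $\Pi P_\nu=0$, Duhamel's formula for \eqref{eqq} reads
\[
\Pi q(s)=e^{(s-s_0)\Ls}\Pi\big(q(s_0)-P_\nu\big)
-\int_{s_0}^se^{(s-s')\Ls}\Pi\Lambda(\bar qq)(s')\,ds' .
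\]
Apply \eqref{semi} with \eqref{init} and \eqref{qb}, and use
$s/s'\le1+s-s'$. We get $|\Pi q(s)|\lesssim s^{-2}$ for $y\le R$. On that ball,
\[
-\vep=q-b\phi+O(s^{-2})=\sum_{j<\ell}a_j\phi_{2j}+\Pi q+O(s^{-2}),
\]
and the lemma follows.
\end{proof}

\subsection{The intermediate region}

\begin{lemma}[No contact with the barrier]\label{L5}
If $s>s_0$ and $y\ge R$, then $|\vep(y,s)|<s^{-7/4}m(y)$.
\end{lemma}

\begin{proof}
Let $H=s^{-7/4}m$, and suppose that $\pm\vep=H$ at a point with $y\ge R$ and
$s>s_0$. Since $|\vep|\le H$ on $\R^d\times[s_0,s]$, at this point we have
\[
\pm\pa_s\vep\ge\pa_sH,\qquad\pm\pa_y\vep=\pa_yH,\qquad
\pm\Delta\vep\le\Delta H,\qquad|\bar\vep|\le\bar H .
\]
Hence \eqref{eqe} gives
\[
\pa_sH\le\Delta H-\big(\tfrac12-\bar w\big)y\pa_yH+(w+W-1)H
+\bar H\,|y\pa_yW|+|E| .
\]
By Lemma~\ref{L1}, $\frac12-\bar w\ge\alpha-C/s$ and $(w+W-1)H\le WH$. By
\eqref{R} and \eqref{key}, with $\theta=b\phi>0$,
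\[
\bar H\,|y\pa_yW|=|f'(\theta)|\,b\,y|\phi'|\,\bar H
\le|f'(\theta)|\,\theta H\le(1-W)H .
\]
Finally $0\le y\pa_yH\lesssim H$, and $|E|\lesssim s^{-1/4}H$ by
Lemma~\ref{L3}. Therefore, by \eqref{R},
\[
-\frac7{4s}H=\pa_sH\le\Ls H+Cs^{-1/4}H\le\Big(-\frac14+Cs^{-1/4}\Big)H ,
\]
which is impossible for large $s_0$.
\end{proof}

\subsection{The outer region}
The estimates of this subsection are not needed for Proposition~\ref{P2}. Here
we assume that $w(s)\in\Sc(s)$ for all $s\ge s_0$. Recall that
$F(\xi)=f(z^\ell/(Bs))$ and note that $\yj\le s^{1/(2\ell)}\langle\xi\rangle$.
Lemma~\ref{L2} and $\ell\le3$ then give
\begin{equation}\label{wF}
\begin{aligned}
|w-F(\xi)|&\lesssim|\vep|+\Big|b\phi-\frac{z^\ell}{Bs}\Big|\\
&\lesssim s^{-7/4}\yj^{4\ell-2}+s^{-1}\yj^{2\ell-2}
\lesssim s^{-1/12}\langle\xi\rangle^{10}.
\end{aligned}
\end{equation}
We now return to the variables $(r,t)$, $0\le t<T$, and set
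\[
\mu=\frac1{200},\qquad\Omega=\{(r,t):\xi\ge s^\mu\},\qquad
\lambda(r)=\log\Big(\frac1T+\frac1{r^2}\Big),\qquad
U(r)=\frac{\kappa\,\lambda(r)^{1/\ell}}{r^2}.
\]

\begin{lemma}[Barriers for the final profile]\label{L6}
We have $u\lesssim U$ for all $r>0$ and $0\le t<T$. In $\Omega$ we have
$(T-t)U\lesssim s^{-2\mu}$ and
\begin{equation}\label{sand}
(1-\lambda^{-\mu})U-U(1)\le u\le(1+\lambda^{-\mu})U .
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1: boundary values.} Let $\Gamma$ be the parabolic boundary of
$\Omega$, that is, the part of $\Omega$ where $\xi=s^\mu$ or $t=0$. Since
$14\mu<1/12$, \eqref{wF} and \eqref{tail} give
\[
w=\kappa\xi^{-2}\big(1+O(\xi^{-2})\big)\qquad\text{for }1\le\xi\le s^\mu,
\]
and $\chi(r)=1$ in this range. At $t=0$ and for $\xi\ge s_0^\mu$, we have
$P_\nu=\xi^{2\ell}(1+O(\xi^{-2}))/(B\ell^\ell)$, so that
$w=\chi\kappa\xi^{-2}(1+O(\xi^{-2}))$ by \eqref{tail}. On the other hand,
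\[
(T-t)U=(\lambda/s)^{1/\ell}\kappa\xi^{-2},\qquad
\lambda=s+\log(e^{s_0-s}+y^{-2}).
\]
Thus $\lambda\le s+1$ in $\Omega$, while $\lambda\ge s-2\log s$ if
$\xi\le s^\mu$ or $t=0$. Recalling that $w\le2$, we deduce
\begin{equation}\label{bv}
\begin{gathered}
(T-t)U\lesssim s^{-2\mu}\lesssim\lambda^{-2\mu}\ \text{ in }\Omega,\qquad
u\lesssim U\ \text{ outside }\Omega,\\
|u-\chi U|\lesssim\lambda^{-2\mu}U\ \text{ on }\Gamma .
\end{gathered}
\end{equation}

\textit{Step 2: the corrector.} We have $\lambda\ge s_0$,
$-2\le r\lambda'\le0$ and $|(r\pa_r)^2\lambda|\lesssim1$. Hence $rU'\le-2U$ and
$r^{-2}\lesssim U$, and each $V\in\{U,U^2,\lambda^{-\mu}U\}$ satisfies
$r|V'|+r^2|\Delta V|\lesssim V$. Since
$\lambda(\tau r)\le\lambda(r)+2|\log\tau|$ for $\tau\le1$, and $d\ge3$, we also
have $\bar U\lesssim U$. For a constant $M$ to be chosen, let
\[
Z=\lambda^{-\mu}U-M(T-t)U^2 .
\]
If $s_0$ is large in terms of $M$, then by \eqref{bv} we have in $\Omega$, with
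constants independent of $M$,
\[
\tfrac12\lambda^{-\mu}U\le Z\le\lambda^{-\mu}U,\qquad
r|\pa_rZ|+r^2|\Delta Z|\lesssim\lambda^{-\mu}U,\qquad\pa_tZ=MU^2 .
\]
Since $U-U(1)\le\chi U\le U$, \eqref{bv} also gives
\begin{equation}\label{order}
U-Z-U(1)\le u\le U+Z
\end{equation}
on $\Gamma$. It suffices to extend \eqref{order} to $\Omega$.

\textit{Step 3: comparison.} Let $\Dc=\pa_t-\Delta-\bar u\,r\pa_r$, so that
$\Dc u=u^2$. We apply the maximum principle in $\Omega\cap\{t\le t_1\}$ for
$t_1<T$. There $u$, $U$ and $Z$ are bounded and tend to $0$ uniformly as
$r\to\infty$.

In $\Omega$ we have $\pa_r(U+Z)\le0$ and $\bar u\ge0$. Hence, for $M$ large in
terms of $d$,
\[
\Dc(U+Z)\ge(M-C)U^2\ge(U+Z)^2 .
\]
So $V=U+Z-u$ satisfies $\Dc V\ge(U+Z+u)V$, and $V\ge0$ in $\Omega$. With
\eqref{bv}, this shows that $u\lesssim U$ everywhere, and therefore
$\bar u\lesssim U$, with constants independent of $M$. Consequently, for $M$
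large in terms of $d$,
\[
\Dc\big(U-Z-U(1)\big)\le(C-M)U^2\le0\le\Dc u\quad\text{in }\Omega .
\]
This gives the lower bound in \eqref{order}.
\end{proof}

\subsection{Proof of Proposition~\ref{P2} and Theorem~\ref{thm}}

\begin{proof}[Proof of Proposition~\ref{P2}]
Let $s_1$ be the supremum of the times $s\le s_*$ such that $w$ exists and
stays in the shrinking set on $[s_0,s]$. If $s_1=\infty$ we are done, so assume
$s_1<\infty$. By Lemma~\ref{L1}, $w$ is bounded up to $s_1$. It therefore
extends beyond $s_1$, and $w(s_1)\in\Sc(s_1)$.

The inequalities of Definition~\ref{DS} are strict at $s_1$. We know this
already if $s_1=s_0$. If $s_1>s_0$, then $|a(s_1)|\le s_1^{-15/8}$, and we use
Lemma~\ref{L2} for $b$, Lemma~\ref{L4} for $y\le R$ and Lemma~\ref{L5} for
$y\ge R$. So the inequalities persist beyond $s_1$, which forces $s_1=s_*$.

Since $w$ exists beyond $s_*$, the definition of $s_*$ gives
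$|a(s_*)|\ge s_*^{-15/8}$. By Lemma~\ref{L2},
$\frac d{ds}|a|\ge\frac1\ell|a|-Cs^{-2}>0$ at $s_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Take the solution of Proposition~\ref{P1}, with $s_0$ large enough for
Lemma~\ref{L6}.

(i) By \eqref{qb} and Lemma~\ref{L2},
$w=1-\phi/(Bs)+O(s^{-7/4}\yj^{4\ell})$. In particular $u$ blows up at the
origin at time $T$. There is no other blowup point, since $u\lesssim U$.

(ii) For $\xi\le s^\mu$, \eqref{wF} gives $|w-F(\xi)|\lesssim s^{-1/30}$. For
$\xi\ge s^\mu$, both $w$ and $F(\xi)$ are $O(s^{-2\mu})$, by Lemma~\ref{L6} and
\eqref{tail}.

(iii) On every annulus $0<r_1\le r\le r_2$, the functions $u$ and $\bar u$ are
bounded up to time $T$. Hence $u$ is a bounded solution of a linear parabolic
equation with bounded coefficients there. By the interior H\"older estimate
\cite[Chapter III, Theorem 10.1]{LSU}, it is uniformly H\"older continuous on
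smaller annuli for $T/2\le t<T$. So $u(\cdot,t)$ converges locally uniformly in
$r>0$ to a continuous function $u^*$.

For fixed $r>0$, the point $(r,t)$ lies in $\Omega$ when $t$ is close to $T$.
Thus $u^*$ satisfies \eqref{sand}. As $r\to0$ we have $\lambda\sim2|\log r|$
and $U\to\infty$, whence
\[
u^*(r)\sim U(r)\sim(d-2)\Big(\frac2{c_\ell}\Big)^{1/\ell}
\frac{|\log r|^{1/\ell}}{r^2}. \qedhere
\]
\end{proof}

\end{document}
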